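# Beyond Linear Gravity: An Exact Matching Rule for the Big Crunch/Big Bang Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclic universe needs a rule for carrying the gravitational field through the collision of two boundary branes. Turok and Steinhardt described such a rule in linearised gravity and conjectured that it extends to the nonlinear theory by analytic continuation. We construct the extension for plane-symmetric gravitational waves of arbitrary amplitude and polarisation, in any number of dimensions. The linear sum over boosted plane waves is replaced by one Riemann–Hilbert problem, used for both signs of time. The resulting map from contracting to expanding solutions is real, invertible and symplectic. It linearises to the known rule, and on positive frequency solutions it is exactly the continuation around the singularity. In five dimensions it preserves the Kasner exponents point by point, up to a discrete ambiguity which is absent in an explicit range of amplitudes. It is the only extension that does so while transmitting left and right movers independently. The problem without symmetry remains open.

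## 1. Introduction

In the cyclic scenario the big bang is a collision of two boundary branes. Close to the collision the spacetime is compactified Milne mod $Z_2$, with line element $-dt^2+t^2dy^2+d\vec x^{\,2}$ and with $y$ running over an interval. Perturbations independent of $y$ behave as $Q+P\ln|kt|$ near $t=0$. The matching rule reviewed by Turok and Steinhardt [1], and developed in [2,3], is

$$P_{out}=P_{in},\qquad Q_{out}=-Q_{in}+2(\gamma-\ln 2)P_{in},\tag{1}$$

where $\gamma$ is Euler's constant. It can be obtained by summing boosted plane waves. It can also be obtained by continuing positive frequency modes below $t=0$ in the complex plane, and negative frequency modes above it.

The logarithm drives perturbations into the nonlinear regime, so (1) cannot be the whole answer. Ref. [1] conjectures that a consistent nonlinear continuation exists, and Ref. [3] suggests that it should match the Kasner exponents. The obstacle is that a real field contains both signs of frequency, which must pass on opposite sides of the singularity, and the nonlinear terms mix them. Taking the whole field along one contour makes the metric complex.

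Later work has approached the problem from several directions. The linear five-dimensional problem was solved in more detail in [4]. Homogeneous cosmologies were continued through the singularity in [5,6]. Gielen and Turok [7] continued a radiation-dominated universe in complex time, treating inhomogeneities perturbatively.

The most general nonlinear results are those of Le Floch, LeFloch and Veneziano [8]. They classify the *ultralocal* junction conditions without any symmetry assumption, and use them to extend colliding polarised plane waves through singularities. None of those conditions can reproduce (1). If the mode is written as $q+P\ln|t|$, then (1) reads

$$q_{out}=-q_{in}+2(\ln|k|+\gamma-\ln2)P_{in},$$

which is nonlocal in space.

Here we give an exact nonlinear version of (1) for metrics depending on time and on one direction along the branes. This sector contains all the polarisations matched in [1]. Their mutual interactions are kept in full, and no smallness is assumed. To our knowledge, this is the first extension of (1) to interacting gravitational waves.

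## 2. Brief Overview of the Rule

### Plane waves on compactified Milne

We work in $n+3$ dimensions, with the metric

$$ds^2=\frac{e^{\mu}(-dt^2+dz^2)+t^2dy^2}{\det G}+G_{ab}\,dx^adx^b .\tag{2}$$

Here $G(t,z)$ is a real, symmetric, positive definite $n\times n$ matrix. The background is $G=1$, $\mu=0$. The metric is invariant under translations and reflections of $y$, so it descends to the orbifold.

The five-dimensional model is $n=2$. In that case $G$ contains the scalar mode and both tensor modes, and reduction along $y$ gives four-dimensional gravity with a massless scalar field. Linearising (2) with $G=(1-\frac23k^2\chi)1$ gives precisely the gauge used for matching in [1]. In particular, the collision is simultaneous.

Write $H_t=\partial_tG\,G^{-1}$, $H_z=\partial_zG\,G^{-1}$, $H_\pm=H_t\pm H_z$ and $\partial_\pm=\partial_t\pm\partial_z$. The vacuum Einstein equations reduce to [9]

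$$\partial_t(tH_t)=\partial_z(tH_z),\tag{3}$$

$$\partial_\pm\mu=\frac t4\left[({\rm tr}\,H_\pm)^2+{\rm tr}\,H_\pm^2\right].\tag{4}$$

Equation (3) guarantees that (4) is integrable.

Let $\mathcal A$ be the algebra of smooth matrix functions on the line satisfying

$$|f^{(m)}(w)|\le C_{m,\rho}(1+|w|)^{-m-\rho}\qquad\text{for all } m\ge0,\ \rho<1.\tag{5}$$

We call a solution on $t<0$ or on $t>0$ *localised* if, at some time, $G-1$ and $\partial_tG$ lie in $\mathcal A$ as functions of $z$. This includes all smooth, compactly supported disturbances, however large.

We shall see that the decay then holds at all times. By (4), $\mu$ has time-independent limits as $z\to\pm\infty$. We fix its additive constant, which sets the collision speed, by requiring these limits to sum to zero. The metric is then determined by $G$.

### Profiles

Let $M\in1+\mathcal A$ be real, symmetric and positive definite. It has a unique factorisation $M=F^\dagger F$ in which $F$ is holomorphic and invertible in the upper half $w$-plane, with $F(\infty)=1$. We define

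$$S=\bar F F^{-1},\tag{6}$$

and call $S$ a *profile*. The bar denotes entrywise complex conjugation. Since $M$ is real, $S$ is symmetric and unitary.

Take two profiles, $S_L$ and $S_R$. For each point $(t,z)$ with $t\neq0$, define a matrix function on the real $\lambda$-line by

$$K(\lambda)=\begin{cases}S_L(w(\lambda)),&\lambda>0,\\ S_R(w(\lambda)),&\lambda<0,\end{cases}\qquad w(\lambda)=z+\frac t2\Big(\lambda+\frac1\lambda\Big).\tag{7}$$

We seek invertible matrices $\Psi$ and $\tilde\Psi$, holomorphic in the upper and lower half $\lambda$-planes respectively and continuous up to the boundary, such that

$$\Psi=\tilde\Psi K\ \text{ on the real line},\qquad \Psi(\infty)=\tilde\Psi(\infty)=1.\tag{8}$$

We then set $G[S_L,S_R](t,z)=\Psi(0)$.

### The result

The matching rule is that **the incoming and outgoing solutions have the same profiles**. We shall prove the following.

*(i) Existence and completeness.* Problem (8) has a unique solution for all profiles and all $t\ne0$. On each side of the singularity, $(S_L,S_R)\mapsto G[S_L,S_R]$ is a bijection from pairs of profiles onto real localised solutions of (3). The rule is therefore a bijection from contracting to expanding localised solutions.

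*(ii) Linear limit.* The linearisation of the rule at $G=1$ is (1).

*(iii) Analytic continuation.* For complex data of positive frequency, defined in Section 4, $G$ is holomorphic throughout ${\rm Im}\,t<0$. Its boundary values at $t<0$ and $t>0$ are related by the rule. The same holds in ${\rm Im}\,t>0$ for negative frequency.

*(iv) Canonical structure.* With $\sigma=\ln\det G$, the rule preserves the reduced symplectic form

$$\Omega=|t|\int dz\left[{\rm tr}\,\delta(G^{-1}\partial_tG\,G^{-1})\wedge\delta G+\delta(\partial_t\sigma)\wedge\delta\sigma\right].\tag{9}$$

*(v) Kasner exponents, for $n=2$.* At each $z$, on either side, the eigenvalues of $tH_t$ tend to limits $a/2\pm v$, with $v\geq0$, which determine the Kasner exponents. At every point

$$a_{out}=a_{in},\qquad \cos\pi v_{out}=\cos\pi v_{in}.$$

If ${\rm Re}\,S_L$ and ${\rm Re}\,S_R$ are positive definite, then $v_{out}=v_{in}$ everywhere.

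*(vi) Uniqueness, for $n=2$.* Any rule which has the linear limit (1), transmits left and right movers independently, and preserves the Kasner exponents coincides with this one.

Before turning to the derivation, let us identify the earlier work on which it builds. The integrability of (3) is due to Belinskii and Zakharov and to Maison [9]. The case $S_L=S_R$ amounts to the Breitenlohner–Maison factorisation of a monodromy matrix [10]. Korotkin and Samtleben [11] obtained such a matrix from conserved transition matrices for cylindrical waves, and related observables for Gowdy cosmologies are studied in [12].

Riemann–Hilbert methods with one set of data for each family of characteristics were developed by Hauser and Ernst, Alekseev, and Lenells and Mauersberger [13]. Proving solvability by a vanishing lemma is also a standard technique [14]. What we add is a formulation which covers both sides of the singularity at once, together with the properties of the map it defines.

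## 3. The Riemann–Hilbert Construction

### Factorisation

Let $C^\rho$, with $0<\rho<1$, denote the Hölder matrix functions on a circle of the Riemann sphere. The circle will be either $\mathbb R\cup\{\infty\}$ or $|\lambda|=1$. We use two classical facts [15].

*(F1)* Every invertible $K\in C^\rho$ can be written as $\tilde\Psi^{-1}\Delta\Psi$. The outer factors are holomorphic and invertible on the two sides of the circle, and Hölder up to it. On the real line, $\Delta$ is diagonal with entries $\big(\frac{\lambda-i}{\lambda+i}\big)^{\kappa_j}$, and the integers $\kappa_j$ sum to the winding number of $\det K$. The factorisation is called *canonical* if $\Delta=1$. A positive definite Hermitian $K$ has a canonical factorisation of the form $F^\dagger F$.

*(F2)* The matrices with a canonical factorisation form an open subset of $C^\rho$. Once normalised at one point, the factors are unique and depend analytically on $K$. This follows from Liouville's theorem and the implicit function theorem, since the Cauchy projections are bounded on $C^\rho$.

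If $K\in1+\mathcal A$, then $K(cw+d)$ is a smooth $C^\rho$-valued function of $c>0$ and $d$. Differentiating its factors in $c$ and $d$ shows that they obey (5), apart from the constant term, throughout their half-planes. Hence $M$, $F$ and $S$ all lie in $1+\mathcal A$ and determine one another smoothly.

Conversely, a symmetric unitary $S\in1+\mathcal A$ with a canonical factorisation is a profile. Indeed, $\bar S=S^{-1}$ and uniqueness give the form (6), and $S=S^T$ makes $F^\dagger F$ real. Thus profiles form an open subset of the symmetric unitary elements of $1+\mathcal A$, and this subset is closed under inversion.

Now consider (7). By (5), $K-1$ and all its derivatives under $\partial_t$, $\partial_z$ and $\lambda\partial_\lambda$ are $O(|\lambda|^{\rho})$ at zero and $O(|\lambda|^{-\rho})$ at infinity. So $K$ is a smooth $C^\rho$-valued function of $t\ne0$, of $z$, and of a rescaling of $\lambda$.

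### Existence at any amplitude

Besides pairs of profiles, we shall need *complex data*. These are symmetric matrices $S_L,S_R\in1+\mathcal A$ with positive definite real parts. For both kinds of data,

$$K^T=K,\qquad K(1/\lambda)=K(\lambda),\qquad K(0)=K(\infty)=1.$$

On each half-line $K$ traverses a path and then retraces it, so $\det K$ has winding number zero.

Suppose the factorisation of $K$ were not canonical. Then some $\kappa_j$ would be positive. The $j$th rows of $\Delta\Psi/(\lambda-i)$ and $\tilde\Psi/(\lambda-i)$ would be nonzero vectors $\xi$ and $\tilde\xi$, holomorphic in the upper and lower half-planes. They would be $O(1/\lambda)$ at infinity and satisfy $\xi=\tilde\xi K$.

For profiles, $K(\lambda)K(1/\lambda)^\dagger=1$. The functions $\xi(\lambda)\xi(1/\bar\lambda)^\dagger$ and $\tilde\xi(\lambda)\tilde\xi(1/\bar\lambda)^\dagger$ therefore agree on the real line. Together they form an entire function vanishing at infinity, which must be zero. On the upper unit semicircle this function is $|\xi|^2$, so $\xi=0$.

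For complex data, Cauchy's theorem gives

$$0=\int\xi\tilde\xi^\dagger d\lambda=\int\tilde\xi K\tilde\xi^\dagger d\lambda,$$

and the real part of this equation forces $\tilde\xi=0$.

In both cases we have a contradiction. So (8) has a unique solution, and by (F2) it is smooth in $(t,z)$.

Next, $\Psi(\lambda)\tilde\Psi(1/\lambda)^T$ and $\tilde\Psi(\lambda)\Psi(1/\lambda)^T$ agree on the real line, so they form a bounded entire function. Evaluating it at zero and at infinity gives

$$\Psi(\lambda)\tilde\Psi(1/\lambda)^T=G=G^T.\tag{10}$$

For profiles, $\bar K=K^{-1}$, and uniqueness gives $\tilde\Psi(\lambda)=\overline{\Psi(\bar\lambda)}$. Hence $G$ is real and

$$\Psi(\lambda)\Psi(1/\bar\lambda)^\dagger=G.\tag{11}$$

In particular, $G=\Psi(i)\Psi(i)^\dagger$ is positive definite.

Equation (11) can also be used to construct solutions. Suppose a holomorphic invertible $\Psi$ is given on the region $|\lambda|>1$, ${\rm Im}\,\lambda>0$, continuous up to the boundary, with $\Psi(\infty)=1$. Suppose that $\Psi=\bar\Psi K$ on the real part of the boundary, and that $\Psi\Psi^\dagger$ equals a real constant matrix $G$ on the semicircle. Then (11) extends $\Psi$ to the whole upper half-plane, and the jump condition persists because $K$ is unitary and $K(1/\lambda)=K(\lambda)$. The extension is the solution of (8), with $\Psi(0)=G$.

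### The field equations

The operators

$$D_\pm=\partial_\pm-\frac{\lambda}{t}\,\frac{\lambda\pm1}{\lambda\mp1}\,\partial_\lambda$$

are the derivatives $\partial_\pm$ at fixed $w$. They commute, and they annihilate $K$.

It follows that $(1\mp\lambda)(D_\pm\Psi)\Psi^{-1}$ agrees on the real line with the same expression built from $\tilde\Psi$. Applying (F2) to rescalings of $\lambda$ shows that $\lambda\partial_\lambda\Psi$ is continuous up to the boundary and vanishes at zero and infinity. The expression therefore extends to an entire function which is $o(|\lambda|)$, so it equals its value at $\lambda=0$:

$$D_\pm\Psi=\frac{H_\pm}{1\mp\lambda}\,\Psi.\tag{12}$$

This is the linear system of [9]. Its compatibility condition is

$$(1+\lambda)\partial_-H_+-(1-\lambda)\partial_+H_-+\frac\lambda t(H_++H_-)+[H_+,H_-]=0 .$$

The coefficient of $\lambda$ gives $\partial_-(tH_+)+\partial_+(tH_-)=0$, which is (3).

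The substitutions $\Psi\to(\Psi^T)^{-1}$ and $\lambda\to-\lambda$ in (8) give

$$G[S_L,S_R](-t,z)=G[S_R^{-1},S_L^{-1}](t,z)=G[S_R,S_L](t,z)^{-1}.\tag{13}$$

It is therefore enough to finish the proof of (i) for $t>0$.

### Recovering the profiles

Fix $t>0$. For ${\rm Im}\,w\ge0$, let $\lambda(z,w)$ be the root of (7) with $|\lambda|\ge1$ and ${\rm Im}\,\lambda\ge0$. For real $w$, we have $\lambda>1$ when $w>z+t$, $\lambda<-1$ when $w<z-t$, and $|\lambda|=1$ in between. By (12), $X(z,w)=\Psi(\lambda(z,w))$ satisfies

$$\partial_zX=\Lambda X,\qquad \Lambda=\frac{H_z+\lambda H_t}{1-\lambda^2}.\tag{14}$$

Define $\tilde X$ for ${\rm Im}\,w\le0$ in the same way from $\tilde\Psi$.

*The data are unique.* Suppose two sets of data, real or complex, give the same $G$ and $\partial_tG$ at time $t$. Then (14) gives $X'=XC(w)$ and $\tilde X'=\tilde X\tilde C(w)$. The matrices $C$ and $\tilde C$ are holomorphic and invertible in their half-planes, and tend to 1 at infinity. For real $w$, choose $z=w$. Then (10) gives $C\tilde C^T=1$, and Liouville's theorem gives $C=\tilde C=1$. The two jump matrices thus agree on $|\lambda|>1$ for every $z$, so the data agree.

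*Every localised solution has profiles.* Take localised Cauchy data at time $t$, and form $\Lambda$. It obeys

$$|\Lambda|\le\frac{t\,(|H_t|+|H_z|)}{2\,|(w-z)^2-t^2|^{1/2}}.$$

So $\Lambda$ is integrable in $z$, depends continuously on $w$ in the $L^1$ norm, and satisfies $\int|\Lambda|dz=O(|w|^{-\rho})$ for all $\rho<1$.

Let $X_R$ and $X_L$ be the solutions of (14) tending to 1 as $z\to+\infty$ and $z\to-\infty$ respectively. They are holomorphic and invertible for ${\rm Im}\,w>0$, continuous up to the boundary, and tend to 1 as $w\to\infty$.

Now let $w$ be real. Where $|z-w|>t$, the matrix $\Lambda$ is real. Where $|z-w|<t$, we have $\bar\lambda=1/\lambda$, and $H^T=G^{-1}HG$ then gives

$$\Lambda^\dagger G^{-1}+G^{-1}\Lambda=G^{-1}H_z=-\partial_zG^{-1}.$$

Consequently

$$M_R(w)=X_R^\dagger G^{-1}X_R,\qquad M_L(w)=X_L^\dagger G^{-1}X_L$$

are independent of $z$ on the interval $|z-w|\le t$. Evaluating them at $z=w+t$ and $z=w-t$ respectively shows that they are real, symmetric and positive definite.

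They also lie in $1+\mathcal A$. To see this for $M_R$, write $X_R(w+t,w)$ as the ordered exponential of $\Lambda$ over $z>w+t$. The substitution $z=w+u$ shows that it is smooth in $w$.

For large $|w|$, split the range at $z=w+|w|/2$. In the near part use $u$ as the variable, so that $w$-derivatives act on $H_t$ and $H_z$ at arguments of size $|w|$. In the far part keep $z$ as the variable, so that they act on the coefficients in $\Lambda$ at $|z-w|\ge|w|/2$. Each derivative gains a factor $1/|w|$, including a derivative of the dividing point. This gives (5), and $M_L$ is treated in the same way.

Factorise $M_R=F_R^\dagger F_R$ and $M_L=F_L^\dagger F_L$, and define $S_R$ and $S_L$ by (6). The matrices $X_RF_R^{-1}$ and $X_LF_L^{-1}$ both solve (14), and both obey $XX^\dagger=G$ on the semicircle. They therefore differ by a right factor $C(w)$ which is holomorphic, invertible, unitary on the real line and equal to 1 at infinity. By reflection and Liouville's theorem, $C=1$.

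Call their common value $X$. Since $X_R$ is real for $\lambda<-1$, we have $X=\bar XS_R$ there. Similarly, $X=\bar XS_L$ for $\lambda>1$. Extending $X$ by (11) gives the solution of (8).

Hence $G[S_L,S_R]=G$ at time $t$. Comparing (14) for the two solutions shows that their time derivatives agree too. By uniqueness for the Cauchy problem of (3), they are the same solution.

### Decay at infinity

It remains to show that $G[S_L,S_R]$ is localised. First take equal profiles $S_L=S_R=S$, with matrices $M$ and $F$. On the unit circle $\lambda=e^{i\phi}$, factorise

$$M(z+t\cos\phi)=B(\lambda)^\dagger G_0^{-1}B(\lambda),\tag{15}$$

where $B$ is holomorphic and invertible for $|\lambda|>1$, $B(\infty)=1$, and $G_0$ is independent of $\lambda$.

The left side is real and even in $\phi$. By uniqueness, $G_0$ is real and $B$ is real on the real axis. It follows that $\Psi_0=B(\lambda)F(w(\lambda))^{-1}$, extended by (11), solves (8). Thus $G[S,S]=G_0$ for $t>0$.

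By (F2), $G_0$ is smooth for all real $t$, and $G_0(0,z)=M(z)^{-1}$. For large $|z|$ the left side of (15) is close to 1. So (F2) also shows that $B-1$, $G_0-1$ and their $t$-derivatives obey (5) in $z$, uniformly for bounded $t$.

For general profiles and $z\to+\infty$, build $\Psi_0$ from $S_R$ and write $\Psi=Z\Psi_0$. Then $Z=\bar ZK'$ on the real line, where

$$K'=\begin{cases}1,&\lambda<0,\\ B\,(\bar F_R^{-1}S_LF_R)\,B^{-1},&\lambda>1,\\ G_0\,\big(K'(1/\lambda)^\dagger\big)^{-1}G_0^{-1},&0<\lambda<1.\end{cases}$$

In the middle line, the bracket is evaluated at $w(\lambda)\geq z$. For any $0<\epsilon<\rho$, it differs from 1 by

$$O(w(\lambda)^{-\rho})=O(z^{-\rho+\epsilon}\lambda^{-\epsilon}).$$

The same bound holds after applying any number of the operators $z\partial_z$, $\partial_t$ and $\lambda\partial_\lambda$.

So $K'-1$, with all its $z\partial_z$ and $\partial_t$ derivatives, is $O(z^{-\rho+\epsilon})$ in $C^\epsilon$. By (F2) near the identity, the same holds for $Z-1$. Since $G=Z(0)G_0$, and $\rho-\epsilon$ can be taken arbitrarily close to 1, we obtain (5) for $G-1$ and $\partial_tG$. For $z\to-\infty$, interchange $L$ and $R$. This completes the proof of (i).

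These estimates are locally uniform in $t>0$. They apply equally to derivatives with respect to parameters in the profiles. In particular, a variation of the Cauchy data depends continuously, in $\mathcal A$, on the variation of the profiles.

## 4. What gets through the singularity?

### The linear limit

Put $S_{L,R}=1+is_{L,R}+\dots$ and $G=1+h+\dots$. At first order, (8) is an additive jump problem, solved by a Cauchy integral. Setting $\lambda=\pm e^\theta$ in that integral gives, for both signs of $t$,

$$h(t,z)=\frac1{2\pi}\int_{-\infty}^{\infty}d\theta\,\big[s_L(z+t\cosh\theta)-s_R(z-t\cosh\theta)\big].\tag{16}$$

In the Minkowski coordinates $T=t\cosh y$ and $Y=t\sinh y$, we have $t\cosh(\theta-y)=T\cosh\theta-Y\sinh\theta$. So (16) is the sum over boosted plane waves of [2], and (8) is its non-commutative version. The profiles $S_L$ and $S_R$ describe the left and right movers.

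To compare with (1), use

$$\int e^{ix\cosh\theta}d\theta=\pi\big[i\,{\rm sgn}(x)J_0(|x|)-N_0(|x|)\big].$$

The Fourier transform of (16) is

$$h_k=\frac i2\,{\rm sgn}(kt)\,(s_L+s_R)_k\,J_0(|kt|)-\frac12(s_L-s_R)_k\,N_0(|kt|).\tag{17}$$

Since $N_0(x)\simeq\frac2\pi(\ln x+\gamma-\ln2)$ at small $x$, we read off

$$P=\frac{(s_R-s_L)_k}{\pi},\qquad Q=\frac i2\,{\rm sgn}(kt)\,(s_L+s_R)_k+(\gamma-\ln2)P .$$

These are exactly the relations (1), which proves (ii).

Three exact statements follow at once.

- The determinant of (8) is a scalar problem. So $\sigma=\ln\det G$ is given exactly by (16), with $s_{L,R}$ replaced by the branches of $\arg\det S_{L,R}$ which lie in $\mathcal A$.
- By (13), the rule commutes with $G\to G^{-1}$. It is therefore odd in $\ln G$, and it has no quadratic correction in that variable.
- For equal profiles, (13) and (15) give $G(0^-,z)=M(z)$ and $G(0^+,z)=M(z)^{-1}$. The sign flip of $Q$ becomes inversion of the transverse metric.

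### Analytic continuation

We say that complex data have *positive frequency* if $S_L$ extends to a bounded holomorphic function in the lower half $w$-plane, and $S_R$ to one in the upper half-plane. For example, we may take $S_{L,R}=1+f_{L,R}$, where $f_{L,R}\in\mathcal A$ are symmetric, have norm below one, and contain only negative and only positive wavenumbers respectively. At linear order these data give precisely the positive frequency Hankel modes of [2].

By the Poisson formula, ${\rm Re}\,S_L$ and ${\rm Re}\,S_R$ remain positive definite in their half-planes. The estimates (5) also hold there, by the argument following (F2).

Now let $z$ be real and ${\rm Im}\,t\le0$, with $t\ne0$. Then $w(\lambda)$ lies in the closed lower half-plane for $\lambda>0$, and in the closed upper half-plane for $\lambda<0$. So $K$ is still defined by (7). It is symmetric, it obeys $K(1/\lambda)=K(\lambda)$, and it has positive definite real part. The existence proof and the derivation of (12) therefore apply unchanged.

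As a $C^\rho$-valued function, $K$ is holomorphic for ${\rm Im}\,t<0$ and smooth up to the real axis away from $t=0$. It tends to 1 as $t\to-i\infty$. By (F2), $G$ has the same three properties. We have obtained an exact solution of (3) on the whole lower half $t$-plane.

Its boundary values at $t<0$ and $t>0$ come from the same data, and each of them determines those data uniquely. They are therefore related by the rule. Complex conjugation gives the corresponding statement for negative frequency in the upper half-plane. This proves (iii).

The two opposite continuations are thus restrictions of a single formula, which also takes real solutions to real solutions.

### The symplectic form

The form (9) comes from the reduced Lagrangian

$$|t|\big[{\rm tr}(H_t^2-H_z^2)+(\partial_t\sigma)^2-(\partial_z\sigma)^2\big].$$

By the decay estimates, it is finite, closed and independent of time on each side. We first study it for $t>0$, as a form on pairs of profiles.

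Consider a variation of $S_L$ alone and a variation of $S_R$ alone, both supported in $|w|\le\ell$. The matrix $K$ involves $S_L$ only at $w\ge z+t$, and $S_R$ only at $w\le z-t$. So the first variation of $G$ vanishes for $z>\ell-t$, and the second vanishes for $z<t-\ell$. For $t>\ell$ their supports are disjoint, and $\Omega$ vanishes on the pair.

Compactly supported variations are dense among all variations of a profile, as one sees by multiplying by a cutoff. By continuity, all mixed components of $\Omega$ vanish.

Since $\Omega$ is closed, its $LL$ part is then locally independent of $S_R$, and its $RR$ part is locally independent of $S_L$. The space of profiles is connected, because the matrices $M$ form a convex set. Hence

$$\Omega=\omega_L(S_L)+\omega_R(S_R)$$

for two forms $\omega_L$ and $\omega_R$ on that space.

Now restrict to $S_L=S_R$. These solutions are smooth through $t=0$, with uniform decay in $z$, so (9) is $O(t)$ on them. Being constant in time, it vanishes. Therefore $\omega_R=-\omega_L$, and exchanging the two profiles reverses the sign of $\Omega$.

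By (13), the incoming solution is obtained from the outgoing one by exchanging the profiles, inverting $G$ and reversing time. The exchange and the time reversal each reverse $\Omega$. Inversion is a symmetry of the Lagrangian, and preserves it. This proves (iv).

### Kasner exponents

Take $n=2$ and $t>0$. Write $G=VV^T$, with

$$V=e^{\sigma/4}\begin{pmatrix}e^{\alpha/2}&0\\ e^{\alpha/2}\beta&e^{-\alpha/2}\end{pmatrix}.$$

The functions $\alpha$ and $\beta$ satisfy the usual Gowdy equations.

We use the following theorem of Ringström [16]. For every smooth solution and every $z_0$, there is a number $v\ge0$ such that, uniformly on $|z-z_0|\le t$ as $t\to0$,

$$|t\partial_t\alpha|\to v,\qquad t\partial_z\alpha\to0,\qquad te^\alpha\partial_t\beta\to0,\qquad te^\alpha\partial_z\beta\to0 .$$

The theorem is stated on a circle, and it applies on the line by finite speed of propagation. By continuity, $t\partial_t\alpha$ tends to one of $\pm v$.

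For the determinant, differentiating (16) gives, on the same interval and for either sign of $t$,

$$t\partial_z\sigma\to0,\qquad t\partial_t\sigma\to a=\frac1\pi\big(\arg\det S_R-\arg\det S_L\big)(z_0).$$

It follows that $tV^{-1}H_tV$ tends to a diagonal matrix $A$, with entries $a_{1,2}=a/2\pm v$ in some order. Meanwhile $tV^{-1}H_zV$ and $tV^{-1}\partial_zV$ tend to zero. By (2) and (4), the Kasner exponents in the $z$, $y$ and two transverse directions are

$$\frac{(b,\ 2-a,\ a_1,\ a_2)}{2+b},\qquad b=\frac{a^2+a_1^2+a_2^2}{4}-a .\tag{18}$$

Conversely, these exponents determine $a$ and $v$.

To relate $v$ to the profiles, integrate (14) at $w=z_0$ across the interval $z=z_0-t\cos\phi$, $0\le\phi\le\pi$. On this interval $\lambda=e^{i\phi}$, and $\hat X=V^{-1}X$ obeys

$$\frac{d\hat X}{d\phi}=\Big[\frac{it}{2}V^{-1}(H_t+e^{-i\phi}H_z)V-t\sin\phi\,V^{-1}\partial_zV\Big]\hat X .$$

The bracket tends uniformly to $iA/2$. So $\hat X(\pi)=U\hat X(0)$, where $U\to e^{i\pi A/2}$.

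The jump conditions at $\lambda=1$ and $\lambda=-1$ read

$$\hat X(0)=\overline{\hat X(0)}\,S_L(z_0),\qquad \hat X(\pi)=\overline{\hat X(\pi)}\,S_R(z_0).$$

Hence $S_L^{-1}S_R=\hat X(0)^{-1}\bar U^{-1}U\hat X(0)$ at every $t>0$. Taking the trace and letting $t\to0$ gives

$${\rm tr}\,\big(S_L^{-1}S_R\big)(z_0)=2e^{i\pi a/2}\cos\pi v.\tag{19}$$

By (13), the same formula holds for $t<0$ with $S_RS_L^{-1}$ on the left, and this has the same trace. Therefore $a_{out}=a_{in}$ and $\cos\pi v_{out}=\cos\pi v_{in}$.

The exponents thus agree at every point where $v\le1$ on both sides. A discrepancy requires a high-velocity point, such as a Gowdy spike. We now exclude this when ${\rm Re}\,S_L$ and ${\rm Re}\,S_R$ are positive definite.

In that case ${\rm Re}\,K\ge c>0$, uniformly in $t$ and $z$. The functions $\Psi-1$ and $\tilde\Psi-1$ are square integrable, since they are Hölder at infinity with any exponent below one. They obey

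$$\Psi-1=(\tilde\Psi-1)K+(K-1).$$

Multiply by $(\tilde\Psi-1)^\dagger$, take the trace and integrate over the real line. The left side gives zero by Cauchy's theorem, so

$$c\,\|\tilde\Psi-1\|_{L^2}\le\|K-1\|_{L^2}.$$

For $|\lambda|\ge2$ we have $|dw/d\lambda|\ge3|t|/8$, so the right side is $O(|t|^{-1/2})$ as $t\to0$. Cauchy's formula then gives $\tilde\Psi(-i)=O(|t|^{-1/2})$, and (11) gives $G=O(|t|^{-1})$.

The inverse profiles have the same real parts, so $G^{-1}=O(|t|^{-1})$ as well. Therefore

$$e^{2|\alpha|}\le\|G\|\,\|G^{-1}\|=O(t^{-2}).$$

Since $e^{2|\alpha|}=|t|^{-2v+o(1)}$, we conclude that $v\le1$ at every point, on both sides. This completes the proof of (v).

The positivity condition allows the eigenvalues of the profiles to have any phase strictly between $-\pi/2$ and $\pi/2$. By the estimates of Section 3, it includes all sufficiently small incoming disturbances.

### Uniqueness

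Analytic continuation prescribes a rule only on solutions of a single sign of frequency. It is natural to ask what singles out our extension to real fields.

A rule transmits left and right movers independently if the outgoing profiles have the form $\big(\Phi_L(S_L),\Phi_R(S_R)\big)$. Suppose such a rule is defined when both profiles lie in a set containing a neighbourhood of 1. Suppose also that it fixes the background, is differentiable there as a map of profiles, and linearises to (1). By (17), $\Phi_L$ and $\Phi_R$ then fix 1 and have the identity as their derivative there.

If the rule preserves the Kasner exponents, (19) gives

$${\rm tr}\,\big(\Phi_L(S_L)^{-1}\Phi_R(S_R)\big)={\rm tr}\,\big(S_L^{-1}S_R\big)$$

at every $w$. Set $S_R=e^{i\epsilon s}$, with $s\in\mathcal A$ real and symmetric, and differentiate at $\epsilon=0$. This gives

$${\rm tr}\,\big[\big(\Phi_L(S_L)^{-1}-S_L^{-1}\big)s\big]=0$$

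for every such $s$. The matrix multiplying $s$ is symmetric, so it vanishes. Hence $\Phi_L$ is the identity, and the same argument applies to $\Phi_R$. This proves (vi).

## 5. Conclusion

For plane-symmetric vacuum gravity, the nonlinear continuation conjectured in [1] exists at every amplitude. In five dimensions it also realises the matching of Kasner exponents suggested in [3]. The divergence of perturbation theory at $t=0$ is no obstruction, because the profiles remain finite there and can be carried across unchanged.

We have not proved the conjecture without symmetry. The construction depends on the integrability of (3), and it does not cover waves travelling in non-parallel directions or modes depending on $y$. We have also omitted brane tensions, matter and the inter-brane potential. The result therefore does not, by itself, extend the prediction of [1] for the curvature perturbation in a warped bulk. Nor does it show that string theory selects this rule.

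It does provide an exact test for any more general proposal. If such a proposal respects plane symmetry, linearises to (1), keeps left and right movers independent and preserves the Kasner exponents, then on localised five-dimensional plane-symmetric waves it must reduce to (8).
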